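\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mp}{\mathrm{Mp}_2}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Wd}{\mathrm{Wd}}
\newcommand{\disc}{\operatorname{disc}}

\title{The overconvergent Shimura correspondence at infinite slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

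\begin{document}
\maketitle

\begin{abstract}
We prove that the $p$-adic cusp forms of half-integral weight killed by $U_p$ are dual to a finitely generated module over the big Hecke algebra. As an application, we show that such an eigenform with irreducible Galois representation is overconvergent if and only if its Hodge--Tate--Sen weights are those predicted by its weight. This is the half-integral weight analogue of Gouv\^ea's conjecture, together with its converse. It extends the Shimura correspondence for overconvergent eigenforms from finite slope to arbitrary slope.
\end{abstract}

\section{Introduction}
Let $p\geq5$ be a prime, $N\geq 8$ a multiple of $4$ prime to $p$, and $\psi$ a Dirichlet character modulo $N$. We fix an isomorphism $\mathbb{C}\cong\Qb$ and a finite extension $E$ of $\Q_p$ with ring of integers $\O$, which we enlarge when necessary. A weight is a continuous character $\kappa:\Z_p^\times\to E^\times$, and $w(\kappa)$ is its derivative at $1$. If $\kappa(-1)=\psi(-1)$, let $\tS_\kappa$ be the Banach space of $p$-adic cusp forms $g=\sum c_n(g)q^n$ of weight $\kappa+\frac12$, tame level $N$ and character $\psi$ (see Section \ref{prelim}). For a prime $\ell\nmid Np$ we put $t_\ell=\ell\,\eta(\ell)^{-1}T(\ell^2)$ with $\eta=\kappa\psi$, so that
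\begin{equation}\label{hecke}
c_n(t_\ell g)=\ell\,\eta(\ell)^{-1}c_{\ell^2n}(g)+\Big(\frac n\ell\Big)c_n(g)+\eta(\ell)\,c_{n/\ell^2}(g).
\end{equation}
By the work of Shimura \cite{Shimura}, the eigenvalues of $t_\ell$ on classical forms come from automorphic forms on $\mathrm{PGL}_2$.

This correspondence was interpolated $p$-adically by Hida \cite{Hida} and Stevens \cite{Stevens} for ordinary forms, and by Ramsey \cite{Ra08,Ra09} and Park \cite{Park} for forms of finite slope. In particular, Ramsey defined overconvergent forms of half-integral weight and constructed a map from their eigencurve to the Coleman--Mazur eigencurve. These works pass to a part of finite rank on which $U_p$ or $U_{p^2}$ is invertible. They therefore do not apply to \emph{depleted} forms, by which we mean those with $c_n=0$ for $p\mid n$.

In integral weight, eigenforms of infinite slope are understood through their Galois representations. Gouv\^ea \cite[Conjecture 4]{Gouvea} conjectured that an overconvergent eigenform of weight $k$ has Hodge--Tate--Sen weights $0,k-1$. For irreducible representations this was proved by Pan \cite{Pan}, and independently by Howe \cite{Howe} under slightly stronger hypotheses. Pan also proved the converse when the representation is irreducible at $p$.

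There are two obstacles in half-integral weight. These forms do not contribute to the completed cohomology of modular curves, on which those proofs are based. Moreover, the operators (\ref{hecke}) only relate coefficients in the same square class, so an eigenform is not determined by its eigenvalues. It is not even clear that an eigenspace of depleted forms is finite-dimensional, or that a limit of systems of eigenvalues belongs to an eigenform.

In this paper we first settle these finiteness questions. Let $R$ be the big Hecke algebra of $\mathrm{PGL}_2$ of tame level $N^2$. It is a noetherian ring, topologically generated by elements $t_\ell$.

\begin{thm}\label{A}
The operators \textup{(\ref{hecke})} define an action of $R$ on the depleted forms in $\tS_\kappa$. The $\O$-dual of the unit ball of this space is a submodule of a finite free $R$-module. In particular it is finitely generated.
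\end{thm}

No residual hypothesis is needed. The generic rank is given by classical local multiplicities (Proposition \ref{generic}).

\begin{cor}\label{modp}
Consider the subspace of $\overline{\mathbb{F}}_p[[q]]$ spanned by the reductions of the cusp forms of level $N$, character $\psi$ and weight $k+\frac12$, where $k$ runs over a residue class modulo $p-1$. The depleted elements of this space with given eigenvalues for all $T(\ell^2)$, $\ell\nmid Np$, form a finite-dimensional space.
\end{cor}

A point $x:R\to\Qb$ has a semisimple two-dimensional representation $\rho_x$ of $\Gal_\Q$, with cyclotomic determinant and trace $x(t_\ell)$ at an arithmetic Frobenius element. We give the cyclotomic character Hodge--Tate weight $1$. Our main result is the following.

\begin{thm}\label{B}
Let $g\in\tS_\kappa$ be a non-zero depleted eigenform with eigenvalues $x$, and assume that $\rho_x$ is irreducible. Then $g$ is overconvergent if and only if $\rho_x|_{\Gal_{\Q_p}}$ has Hodge--Tate--Sen weights $w(\kappa)$ and $1-w(\kappa)$.
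\end{thm}

This gives a Shimura correspondence in both directions, with no condition on the slope. Define $t_n$ by $\sum t_nn^{-s}=\prod_{\ell\nmid Np}(1-t_\ell\ell^{-s}+\ell^{1-2s})^{-1}$. For a positive integer $D$ prime to $p$, put
\[\Sh_D(g)=\sum_{(n,Np)=1}c_D(t_ng)\,\kappa(n)n^{-1}q^n.\]
For squarefree $D$ this is Shimura's $D$-th lift, twisted by $\psi^{-1}$ and with the Euler factors at $Np$ removed. Let $\omega$ be the Teichm\"uller character.

\begin{thm}\label{C}
\textup{(1)} If $g\in\tS_\kappa$ is overconvergent, then $\Sh_D(g)$ is an overconvergent cusp form of weight $\kappa^2$.

\textup{(2)} Let $f$ be an overconvergent cuspidal eigenform of weight $\kappa^2$ and trivial tame character, with eigenvalues $a_\ell$ and irreducible Galois representation. Then for some tame level and character, and some $\kappa'\in\{\kappa,\kappa\omega\}$, there is a non-zero overconvergent $g\in\tS_{\kappa'}$ with $t_\ell g=\ell\kappa(\ell)^{-1}a_\ell\, g$ for all primes $\ell\neq p$ not dividing the levels.
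\end{thm}

To prove Theorem \ref{A}, we sum $p$-adic modular functions over Heegner points. This gives maps from the dual of $R$ to forms of half-integral weight. By the Gross--Zagier formula they reach every depleted classical eigenform of weight $\frac32$ orthogonal to the unary theta series, and since $R$ is noetherian finitely many of them suffice. A congruence between geodesic periods shows that these eigenforms span a dense subspace. For Theorem \ref{B} we show that these maps, multiplied by a suitable element of $R$, preserve overconvergence. Pan's theorem then gives the result at generic points, and a lemma of Hartogs type gives it everywhere.

The idea that derivatives of $L$-functions should be reflected in $p$-adic forms of half-integral weight goes back to Jochnowitz \cite{Joch}. The relation between depleted forms and logarithms of Heegner points is that of \cite{BDP,LZZ}. The congruence between cohomology classes of weight $2k$ and weight $2$ is a device of Shimura and Hida, and it underlies the $\Lambda$-adic Shintani lifting of \cite{Stevens}.

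\section{Preliminaries}\label{prelim}
In this section we recall what we need about $p$-adic modular forms, the Hecke algebra, and Waldspurger's description of the Shimura correspondence.

Let $\theta=\sum_{n\in\Z} q^{n^2}$. A form $g$ has weight $k+\frac12$ and character $\psi$ if $g/\theta$ transforms with weight $k$ and character $\psi$. We give $E\otimes\O[[q]]$ the supremum norm on coefficients. Let $\widetilde{\mathcal V}$ be the closed span of the cusp forms of all half-integral weights on the groups $\Gamma_0(N)\cap\Gamma_1(p^r)$ with character $\psi$. Let $\mathcal V$ be the closed span of the cusp forms of integral weight on the groups $\Gamma_0(N^2)\cap\Gamma_1(p^r)$. Division by $\theta$ turns cusp forms of half-integral weight into forms of integral weight with poles bounded by a fixed cuspidal divisor. Hence Katz's theory \cite{Ka73,Ka75} applies to both spaces; see \cite{Hida,Ra08}.

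The group $\Z_p^\times$ acts on these spaces. We let $\tS_\kappa\subset\widetilde{\mathcal V}$ and $S_{\kappa^2}\subset\mathcal V$ be the eigenspaces for $\kappa$ and $\kappa^2$. An integer $k$ stands for the weight $z\mapsto z^k$. Families over a reduced affinoid algebra $\mathcal A$ are defined in the same way inside $\widetilde{\mathcal V}\widehat\otimes\mathcal A$ and $\mathcal V\widehat\otimes\mathcal A$. For a continuous character $\nu$ of $\Z_p^\times$, the twist $g\otimes\nu=\sum_{p\nmid n}\nu(n)c_n(g)q^n$ multiplies the weight by $\nu^2$, also in families. It commutes with the operators (\ref{hecke}).

Fix a large integer $k_0$ with $(-1)^{k_0}=\psi(-1)$. A weight is \emph{admissible} if it agrees with $k_0$ on $\mu_{p-1}$. Every weight with $\kappa(-1)=\psi(-1)$ is admissible for some choice of $k_0$. An admissible integer is one of the form $k_0+(p-1)m$ with $m\geq0$.

Let $H=E_{p-1}\equiv1\pmod p$. Every $g\in\tS_{k_0}$ has a Katz expansion
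\[g=\sum_{j\geq0}\beta_j(g)H^{-j},\]
where $\beta_j(g)$ is a cusp form on $\Gamma_1(N)$ of weight $k_0+(p-1)j+\frac12$. The maps $\beta_j$ are linear and uniformly bounded, and $\beta_j(g)\to0$. The form $g$ is overconvergent if and only if $\|\beta_j(g)\|$ decays exponentially. For small $v>0$ we have $\|\beta_j(g)\|\leq Cp^{-vj}\|g\|_v$, where $\|\cdot\|_v$ is the supremum norm on the locus $|H|\geq p^{-v}$.

Projecting each term to the character $\psi$ gives an expansion $g=\sum b_jH^{-j}$ by forms of character $\psi$, with $\|b_j\|\leq C\|\beta_j(g)\|$. In particular, $g$ is congruent modulo $p^n$ to a classical form of level $N$, character $\psi$ and admissible weight $k\equiv k_0\pmod{p^n}$. All this holds in integral weight $2k_0$, with $H^2$ in place of $H$.

For admissible $\kappa$, let $\cE_\kappa$ be the member of weight $\kappa\cdot z^{-k_0}$ of the Eisenstein family, normalized to have constant term $1$. A form $g\in\tS_\kappa$, respectively $f\in S_{\kappa^2}$, is overconvergent if and only if $g/\cE_\kappa$, respectively $f/\cE_\kappa^2$, is overconvergent \cite{CM,Pilloni,Ra08}. For the weights
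\[\kappa_s(z)=z^{k_0}(z^{p-1})^{s},\qquad s\in\Z_p,\]
one may use $H^s$ in place of $\cE_{\kappa_s}$. Since $p\geq5$, both $\kappa_s$ and $H^s$ extend to families on the disc $|s|\leq p^{1/2}$.

\begin{lem}\label{growth}
There are $C,v>0$ with the following property. If $h$ is a classical cusp form on $\Gamma_0(Np^2)$ with character $\psi$ and weight $k+\frac12$, where $k=k_0+(p-1)m$, then
\[\|\beta_j(h/H^m)\|\leq C^{m+1}p^{-vj}\|h\|.\]
The same holds for forms of weight $2k$ on $\Gamma_0(N^2p^2)$, with $H^2$ in place of $H$.
\end{lem}
\begin{proof}
Choose a regular model of the modular curve of level $\Gamma_1(N^2)\cap\Gamma_0(p^2)$, with special fibre $\sum\mu_iC_i$. Extend the Hodge bundle and the cuspidal divisor to it, and let $\mu_ia_i$ be the order of $h$ (or $h/\theta$) along $C_i$. Intersecting its divisor with $C_j$ gives
\[\sum_{i\neq j}\mu_i\mu_j(C_i\cdot C_j)(a_i-a_j)\leq C'(m+1).\]
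Sum this over all $j$ with $a_j$ below a given bound. Since the special fibre is connected, consecutive values among the $a_i$ differ by $O(m+1)$. One of the $a_i$ measures the norm of the $q$-expansion, up to $O(m+1)$. Hence the supremum norm on the whole curve is at most $C^{m+1}\|h\|$. We restrict to $|H|\geq p^{-v}$ using the canonical subgroup of order $p^2$.
\end{proof}

Next we define the Hecke algebra. A \emph{classical point} $x$ is a newform $\sum a_nq^n$ of some weight $2k\geq2$, with trivial character and level dividing $N^2p^r$ for some $r$. Let $\pi_x$ be its automorphic representation of $G=\mathrm{PGL}_2$. The form $f_x=\sum_{(n,Np)=1}a_nq^n$ has level dividing $N^2p^{\max(2,r)}$. We call $x$ \emph{admissible} if $k$ is admissible and the level of the newform is prime to $p$.

Let $R$ be the closed $\O$-subalgebra of $\prod_x\Qb$ generated by the elements $t_\ell=(a_\ell\ell^{1-k})_x$. It is reduced and $\O$-flat. It is noetherian, being a quotient of a finite product of universal pseudodeformation rings. Put $R^\vee=\Hom_{\mathrm{cont}}(R,E)$. The $t_n$ span a dense submodule of $R$, and linear combinations of classical points are dense in $R^\vee$. Hence for any $\kappa$ and $\lambda\in R^\vee$ we have
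\[f_{\lambda,\kappa}:=\sum_{(n,Np)=1}\lambda(t_n)\kappa(n)n^{-1}q^n\in S_{\kappa^2}.\]
Conversely, $f=\sum a_nq^n\in S_{\kappa^2}$ defines $\lambda_f\in R^\vee$ by $\lambda_f(t_n)=a_n\,n\,\kappa(n)^{-1}$, and $\|\lambda_f\|\leq\|f\|$. This is clear for classical forms, and follows in general by twisting to weight $2k_0$ and approximating.

\begin{lem}\label{dense}
The admissible points are Zariski dense in $\Spec R$. The points $x$ at which $\rho_x|_{\Gal_{\Q_p}}$ is absolutely irreducible form a dense open subset of $\Spec R[1/p]$.
\end{lem}
\begin{proof}
Approximating $f_{\lambda,k_0}$ by classical forms of level $N^2$ shows that every $\lambda\in R^\vee$ is a limit of combinations of admissible points. This proves the first statement.

Absolute irreducibility is an open condition. Given a component, choose an admissible point $x$ on it which lies on no other component, and a $p$-stabilization of $x$ of positive slope. By \cite{CM}, it is a $p$-adic limit of classical eigenforms of the same slope and of admissible weights tending to infinity. Eventually these come from non-ordinary newforms of level prime to $p$, whose crystalline representations are absolutely irreducible. They also eventually avoid the other components.
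\end{proof}

\begin{thm}[{Pan, \cite[Theorem 1.0.7]{Pan}}]\label{pan}
Let $x$ be a point of $R$ with $\rho_x$ irreducible. If $f_{x,\kappa}$ is overconvergent, then $\rho_x|_{\Gal_{\Q_p}}$ has Hodge--Tate--Sen weights $w(\kappa)$ and $1-w(\kappa)$. The converse holds if $\rho_x|_{\Gal_{\Q_p}}$ is irreducible.
\end{thm}

Pan's statement concerns the existence of an overconvergent eigenform of arbitrary level at $p$. One passes from such a form to $f_{x,\kappa}$ as follows. First translate it under the Borel subgroup to level $\Gamma_1(p^r)$ and take a component with a character. Then apply some $U_m$ to make the first coefficient non-zero, delete the coefficients not prime to $Np$, and twist by a character of $\Z_p^\times$ of finite order. These operations preserve overconvergence.

We now turn to the metaplectic group. Let $V$ be the space of binary quadratic forms $Q=[A,B,C]$, so that $G=\mathrm{SO}(V,\disc)$. Let $\mathbf e$ be the standard additive character, $\mathbf e_a(t)=\mathbf e(at)$, and $\chi_a$ the quadratic character attached to $a$. The form $\disc/a$ defines a Weil representation of $\Mp\times G$ on the Schwartz space $S(V)$, both locally and adelically. Write $\varphi^-(Q)=\varphi(-Q)$, and let $\varepsilon$ denote root numbers. The following results are due to Waldspurger \cite{Wa80,Wa91}; see also \cite{GS}.

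\begin{itemize}
\item[(W1)] Let $\Pi$ be an irreducible tempered representation of $G(\Q_\ell)$. The $G(\Q_\ell)$-coinvariants of $S(V(\Q_\ell))\otimes\Pi$ have a unique irreducible quotient $\vartheta_a(\Pi)$. The involution $\varphi\mapsto\varphi^-$ acts on these coinvariants by $\varepsilon(\Pi)$.
\item[(W2)] For tempered $\pi$, let $\Wd(\pi)$ be the set of the representations $\vartheta_a(\pi\otimes\chi_a)$ with $a\in\Q_\ell^\times$. If $\pi$ is induced from $(\mu,\mu^{-1})$, it consists of the irreducible genuine principal series attached to $\mu$. Otherwise it has two elements, with different central characters. The only member with an $\mathbf e_a$-Whittaker functional is $\vartheta_a(\pi\otimes\chi_a)$, and this functional is unique up to a scalar.
\item[(W3)] The cusp forms of weight $k+\frac12$ orthogonal to the unary theta series are a multiplicity-free sum of representations $\sigma=\bigotimes\sigma_\ell$ of $\Mp(\A_f)$. Those which occur are the ones with $\sigma_\ell\in\Wd(\pi_\ell)$ for a cuspidal $\pi$ of weight $2k$, and with central character compatible with the weight. The operators $t_\ell$ act through the eigenvalues of $\pi$. If the coefficient of $q^a$ is non-zero on $\sigma$, then $L(\frac12,\pi\otimes\chi_a)\neq0$.
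\end{itemize}
If $\sigma$ contains a form of level $Np^r$, then $\pi$ has conductor dividing $N^2p^{2r}$ by \cite{Niwa,Cipra}. It is therefore a classical point.

Fix one of the two square classes $\Xi\subset\Z_p^\times$. The projection $g^\Xi=\sum_{n\in\Xi}c_n(g)q^n$ preserves the weight and commutes with $t_\ell$. Put $\alpha=\omega^{k_0-1}$. An admissible weight is uniquely of the form $\kappa(z)=z\,\alpha(z)\nu_\kappa(z)^2$ with $\nu_\kappa$ trivial on $\mu_{p-1}$. Thus twisting by $\nu_\kappa^{-1}$ identifies the forms of weight $\kappa$ supported on $\Xi$ with a single space
\[\cS=\{g\in\tS_{z\alpha}: g=g^\Xi\}.\]
Let $M$ be the $\O$-dual of its unit ball, so that $\cS=\Hom_{\mathrm{cont}}(M,E)$. Let $\cC\subset\cS$ consist of the classical cusp forms of weight $\frac32$, character $\psi\alpha$ and level $Np^r$, for any $r$, which are supported on $\Xi$ and orthogonal to the unary theta series. By (W3), $R$ acts on $\cC$ and on its closure $\cW\subset\cS$. We write $\cS[x]$ and $\cC[x]$ for eigenspaces over $\Qb$.

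Let $\sigma_p\in\Wd(\pi_p)$ and $\tau\in\{1,\alpha\}$. The conditions of being supported on $\Xi$ and of having character $\tau$ at $p$ define a subspace $\sigma_p^{\Xi,\tau}$. A vector in it is determined by its images under the $\mathbf e_a$-Whittaker functionals with $a\in\Xi$, and the diagonal torus of $\mathrm{SL}_2(\Z_p)$ permutes these transitively. Moreover $-1\in\mathrm{SL}_2(\Z_p)$ acts on the Weil representation by $\varphi\mapsto\varphi^-$ when $a$ is a unit. Hence
\begin{equation}\label{line}
\dim\sigma_p^{\Xi,\tau}\leq1,\qquad\text{and}\qquad\sigma_p^{\Xi,\tau}\neq0\ \Longrightarrow\ \varepsilon(\pi_p\otimes\chi_a)=\tau(-1)\text{ for }a\in\Xi.
\end{equation}

For $\ell\neq p$, having level $N$ and character $\psi$ means transforming by a certain genuine character of the preimage of $\Gamma_0(N)_\ell\subset\mathrm{SL}_2(\Z_\ell)$. With our convention this character is independent of the weight. We say that such vectors have \emph{type $(N,\psi)$}. Let $m_\ell(\pi_\ell)$ be the total dimension of the vectors of this type in the members of $\Wd(\pi_\ell)$. For a classical point put $m(x)=\prod_{\ell\mid N}m_\ell(\pi_{x,\ell})$.

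\begin{lem}\label{mult}
\textup{(1)} The function $m$ is bounded. On each component of $\Spec R[1/p]$ it is constant on the classical points of a dense open subset.

\textup{(2)} If $y$ has weight $2$, then $\dim\cC[y]\leq m(y)$.

\textup{(3)} Let $x$ be admissible of weight $2k$. As $h$ runs over the forms of weight $k+\frac12$, level $N$ and character $\psi$ with eigenvalues $x$, the forms $h^\Xi$ span a space of dimension $m(x)$.
\end{lem}
\begin{proof}
(1) Define the type of $\pi_\ell$ to be its isomorphism class if it is a discrete series, and to be $\{\mu,\mu^{-1}\}|_{\Z_\ell^\times}$ if it is induced from $(\mu,\mu^{-1})$. By (W2), $m_\ell$ depends only on the type. Only finitely many types occur, since the conductor is bounded. Each type defines a closed subset of $\Spec R[1/p]$, by prescribing the trace of $\rho_x$ on the Weil group in the first case and on inertia in the second. By local-global compatibility and temperedness, the type of $\pi_{x,\ell}$ is determined by which of these subsets contain $x$.

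(2) At most one member of $\Wd(\pi_{y,p})$ has the required central character. Now use (W3) and (\ref{line}).

(3) Since $\psi(-1)=(-1)^k$, the condition on the central character in (W3) holds for every $\sigma$ which has a vector of type $(N,\psi)$ unramified at $p$. So the forms $h$ span a space of dimension $m(x)$. For $a\in\Xi$ the $\mathbf e_a$-Whittaker function of the spherical vector of $\sigma_p$ is non-zero. The Hecke recursion expresses all its values as multiples of its value at the identity, which is therefore non-zero. Hence $h\mapsto h^\Xi$ is injective.
\end{proof}

\section{Computations with geodesics and Heegner points}
Let $x$ be a classical point of weight $2k$, let $a\in\Q\cap\Xi$, and put $\Pi=\pi_x\otimes\chi_a$. For $s\geq1$, let $K_s\subset G(\widehat\Z)$ consist of the matrices which are upper triangular modulo $N^2$ and diagonal modulo $p^s$. Let $K^p$ be its prime-to-$p$ part, $\Gamma_s\subset\mathrm{PSL}_2(\Z)$ the corresponding torsion-free group, and $X_s$ the compact modular curve.

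Let $f\in\pi_x$ be a holomorphic form fixed by $K_s$, and let $Q$ be a rational form of non-square discriminant $d$. If $d>0$, put
\[P(Q,f)=\int_{r}^{\gamma_Qr}f(z)Q(z,1)^{k-1}dz,\]
where $r$ is a cusp and $\gamma_Q$ generates the stabilizer of $Q$ in $\Gamma_s$, with the orientation given by $Q$. If $Q$ is positive definite and $k=1$, put $P(Q,f)=\log_f(z_Q-\infty)$. Here $z_Q\in X_s$ is the CM point of $Q$, and $\log_f$ is the $p$-adic logarithm on the Jacobian attached to $f\,dq/q$.

A \emph{test function} for $a$ is an element $\varphi\in S(V(\A_f^p))$ with $\varphi(hQ)=\chi_a(\det h)\varphi(Q)$ for $h\in K^p$. Suppose that $d=b^2$ with $b\in\Z_p^\times$. Let $1_{s,b}$ be the characteristic function of the forms over $\Z_p$ with $A\equiv C\equiv0\pmod{p^s}$ and $B\equiv b\pmod p$. For $\tau\in\{1,\alpha\}$ we put
\[P_{d,b}(\varphi,f)=\sum_Q\varphi(Q)1_{s,b}(Q)P(Q,f),\qquad P_d^\tau=\tau(b)P_{d,b}+\tau(-b)P_{d,-b}.\]
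The sum is over the $\Gamma_s$-classes of discriminant $d$, taken positive definite if $d<0$. It does not change when $s$ increases. Indeed, $\Gamma_s$ acts transitively on the possible pairs of roots of $Q$ modulo $p^{s+1}$, with stabilizer $\Gamma_{s+1}$, and the stabilizer of $Q$ fixes both roots.

Fix a form $Q_0$ of discriminant $d$, and let $T\subset G$ be its stabilizer. Witt's theorem and the usual unfolding give
\begin{equation}\label{unfold}
P_{d,b}(\varphi,f)=\frac1{\mathrm{vol}(K_s)}\int_{T(\A_f)\backslash G(\A_f)}(\varphi\otimes1_{s,b})(h^{-1}Q_0)\ \ell_d\big(h(f\otimes\chi_a)\big)\,dh.
\end{equation}
Here $\ell_d$ is a $T(\A_f)$-invariant functional on the finite part of $\Pi$. It is the toric period if $d>0$, and the logarithm of the $T(\A_f)$-average of a CM point if $d<0$. With an arbitrary element of $S(V(\A_f))$ in place of $\varphi\otimes1_{s,b}$, the integral is a $G(\A_f)$-invariant pairing.

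\begin{thm}\label{modular}
Suppose that $a>0$, or that $a<0$ and $k=1$. There is a $G(\A_f)$-invariant and $\Mp(\A_f)$-equivariant map from $S(V(\A_f))\otimes\Pi$ to cusp forms of weight $k+\frac12$ with the following property. For $n>0$ with $an$ not a square, the coefficient of $q^n$ is the integral in \textup{(\ref{unfold})} with $d=an$, applied to the even part of the Schwartz function if $a<0$. The image is zero or $\bigotimes\vartheta_a(\Pi_\ell)$. If $a>0$, it is non-zero exactly when $L(\frac12,\Pi)\neq0$.
\end{thm}
\begin{proof}
For $a>0$ this is the Shintani lifting \cite{Shintani,Wa80}. For $a<0$, the generating series of Heegner divisors on the open modular curve is modular by \cite{GKZ,Borcherds}; see \cite{YZZ} for the adelic form. By the Manin--Drinfeld theorem, the rational divisor class group of the open curve is the Jacobian tensored with $\Q$, so we may apply $\log_f$. The constant terms are multiples of the Hodge class, which is torsion on the open curve. The statement on the image follows from (W1), because the space of cusp forms is semisimple.
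\end{proof}

Let $\Theta^\tau(\varphi,f)$ be the form obtained from the Schwartz function $\mathrm{vol}(K_s)^{-1}\varphi\otimes\sum_{b\in\mathbb F_p^\times}\tau(b)1_{s,b}$. When $a<0$ we always require $\varphi^-=\tau(-1)\varphi$, so that this function is even. The form is supported on $\Xi$ and has character $\tau$ at $p$. Its $n$-th coefficient is $P^\tau_{an}(\varphi,f)$ when $n\in\Xi$ and $an$ is not a square. In particular,
\begin{equation}\label{inC}
\Theta^\alpha(\varphi,f)\in\cC[x]\qquad\text{if $k=1$ and $\varphi$ has type $(N,\psi)$.}
\end{equation}

\begin{lem}\label{local}
\textup{(1)} We have $P_{d,-b}=\varepsilon(\Pi_p)P_{d,b}$. Hence $P_d^\tau=\tau(b)\big(1+\tau(-1)\varepsilon(\Pi_p)\big)P_{d,b}$.

\textup{(2)} If $\ell_d\neq0$, then $P_{d,b}(\varphi,f_x)\neq0$ for some test function $\varphi$.
\end{lem}
\begin{proof}
The first part is (W1) at $p$, since $1_{s,-b}=1_{s,b}^-$.

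For the second part, note that $T$ is split at $p$. The $T(\Q_p)$-invariant functional on $\Pi_p$ is unique up to a scalar \cite{Wa80}, so $\ell_d=\ell^p\otimes\ell_p$. The forms of discriminant $d$ in the support of $1_{s,b}$ are the orbit of $[0,b,0]$ under the $p$-component of $K_s$. Thus the local integral at $p$ is a non-zero multiple of the functional invariant under the diagonal torus, evaluated on the $p$-component of $f_x\otimes\chi_a$. On compactly supported functions in the Kirillov model this functional is integration over $\Q_p^\times$. Our vector is the characteristic function of $\Z_p^\times$, so the local integral is non-zero.

Away from $p$, the function $h\mapsto\ell^p(h(f_x\otimes\chi_a)^p)$ is non-zero by irreducibility. The orbit of $Q_0$ is closed, so some $\varphi$ has non-zero integral against this function. Averaging over $K^p$ against $\chi_a\circ\det$ makes $\varphi$ a test function and does not change the integral.
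\end{proof}

\begin{lem}\label{onto}
Suppose that $a>0$, or that $a<0$, $k=1$ and $\varepsilon(\Pi)=-1$. Suppose also that $\ell_{an}\neq0$ for some positive $n\in\Xi$ with $an$ not a square. Let $g\in\bigotimes\vartheta_a(\Pi_\ell)$ be a non-zero form of level $Np^r$ and character $\psi\tau$ which is supported on $\Xi$. Then $g=\Theta^\tau(\varphi,f_x)$ for a test function $\varphi$ of type $(N,\psi)$.
\end{lem}
\begin{proof}
Write $\sigma=\sigma_p\otimes\sigma^p$ for the representation containing $g$. By (\ref{line}) we have $\varepsilon(\Pi_p)=\tau(-1)$, so $P^\tau_{an}(\,\cdot\,,f_x)\neq0$ by Lemma \ref{local}. If $a<0$, the product of the finite root numbers of $\Pi$ is $1$. By (W1), the integral in (\ref{unfold}) is then unchanged on passing to the even part.

Keep $f_x$ and the Schwartz function at $p$ fixed, and let $\varphi$ vary over all of $S(V(\A_f^p))$. The resulting lifts form a non-zero $\Mp(\A_f^p)$-stable subspace of $\sigma_p^{\Xi,\tau}\otimes\sigma^p$. By (\ref{line}) this is the whole space, so it contains $g$. We may average $\varphi$ over $K^p$, project it to type $(N,\psi)$, and impose the parity condition if $a<0$. These operations commute and do not change the lift.
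\end{proof}

The next proposition carries linear relations between geodesic periods from weight $2$ to higher weight.

\begin{prop}\label{congruence}
Let $a\in\Q\cap\Xi$ have either sign, and let $\varphi$ be a test function for $a$. Let $r_i\in R$, and let $d_i\in\Q\cap(\Z_p^\times)^2$ be finitely many positive rational non-squares. Suppose that
\[\sum_iy(r_i)P^\alpha_{d_i}(\varphi,f)=0\]
for all $s$, all classical points $y$ of weight $2$ and all holomorphic $f\in\pi_y$ fixed by $K_s$. Then for every admissible point $x$ of weight $2k$,
\[\sum_ix(r_i)\,\nu_k(d_i)^{-1}P^1_{d_i}(\varphi,f_x)=0.\]
\end{prop}
\begin{proof}
The integrals of $f_x(z)z^jdz$ between cusps, for $0\leq j\leq2k-2$, lie in a finitely generated abelian group. After scaling $f_x$ and $\varphi$, we may assume that these integrals and the values of $\varphi$ lie in $\O$. For $s\geq2$ let
\[C_{d}=\sum_Q\varphi(Q)\alpha(B)[\gamma_Q]\in H_1(X_s,\O),\]
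where $Q=[A,B,C]$ runs over the classes occurring in $P_{d,b}$ or $P_{d,-b}$.

The ring $R$ acts on $H_1(X_s,\O)$, and by assumption $\sum r_iC_{d_i}$ pairs to zero with every holomorphic differential. The function $\varphi$ is an eigenvector of $\mathrm{diag}(1,-1)\in K^p$. Therefore all the $C_d$ lie in the same eigenspace of the involution $z\mapsto-\bar z$. That eigenspace is torsion-free and is detected by holomorphic differentials, so $\sum r_iC_{d_i}=0$.

The group $\Gamma_s$ fixes the polynomial $(XY)^{k-1}$ modulo $p^s$. Hence
\[\Phi(r,r')=\int_r^{r'}f_x(z)z^{k-1}dz\pmod{p^s}\]
is a $\Gamma_s$-invariant modular symbol, and it gives a homomorphism $\Phi:H_1(X_s,\O)\to\O/p^s$. The coset representatives for $T_\ell$ can be chosen diagonal modulo $p^s$, and they then multiply $(XY)^{k-1}$ by $\ell^{k-1}$. Thus $\Phi(t_\ell C)=x(t_\ell)\Phi(C)$. By continuity the same holds for every element of $R$, and we obtain $\sum x(r_i)\Phi(C_{d_i})=0$.

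For the forms $Q$ occurring in $C_d$ we have $Q\equiv BXY$ and $B^2\equiv d\pmod{p^s}$. Therefore
\[B^{k-1}=\alpha(B)\nu_k(B^2)\equiv\alpha(B)\nu_k(d),\qquad P_d^1(\varphi,f_x)\equiv\nu_k(d)\Phi(C_d)\pmod{p^s}.\]
So the sum in the statement is divisible by $p^s$. It is independent of $s$, hence zero.
\end{proof}

Let $Y$ be the set of classical points $y$ of weight $2$ with $\varepsilon(\pi_{y,p}\otimes\chi_a)=\alpha(-1)$ for $a\in\Xi$. It is stable under Galois conjugation. By (\ref{line}), $\cC$ is spanned by the spaces $\cC[y]$ with $y\in Y$.

\begin{cor}\label{Ydense}
The set $Y$ is Zariski dense in $\Spec R$.
\end{cor}
\begin{proof}
Let $r\in R$ vanish on $Y$, and let $x$ be admissible. If the square classes of $a$ at the primes dividing $Np$ are fixed, then $\varepsilon(\pi_x\otimes\chi_a)$ changes with the sign of $a$. By \cite[Theorem B]{FH} we can choose $a\in\Xi$ with $L(\frac12,\pi_x\otimes\chi_a)\neq0$. We can then choose a positive non-square $d$, prime to $p$ and a square at all primes dividing $Npa$, with $L(\frac12,\pi_x\otimes\chi_{ad})\neq0$.

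Waldspurger's formula \cite{Wa85} gives $\ell_d\neq0$. Since $\Pi_p$ is unramified, Lemma \ref{local} gives a test function with $P_d^1(\varphi,f_x)\neq0$. By the same lemma, $P_d^\alpha$ vanishes on $\pi_y$ for every $y\notin Y$ of weight $2$. Proposition \ref{congruence} now shows that $x(r)=0$. Hence $r=0$ by Lemma \ref{dense}.
\end{proof}

We now consider Heegner points. Let $X^\mu\subset X_0(N^2p^s)$ be the locus where the subgroup of order $p^s$ is multiplicative. It is isomorphic to the ordinary locus of $X_0(N^2)$. For $\lambda\in R^\vee$, the series $F_\lambda=\sum\lambda(t_n)n^{-1}q^n$ has weight $0$. It is therefore a function on $X^\mu$, bounded by $\|\lambda\|$. The following identity is well known; compare \cite{BDP,LZZ}.

\begin{lem}\label{log}
If $y$ has weight $2$, then $\log_{f_y}(z-\infty)=F_y(z)$ for all $z\in X^\mu$.
\end{lem}
\begin{proof}
Both sides are analytic on each residue disc and have differential $f_y\,dq/q$. So their difference is constant on residue discs. The divisor $U_p(z)$ consists of $p$ points in a single residue disc, and every residue disc arises in this way. The sum of either side over $U_p(z)$ vanishes, since $U_pf_y=0$ and cuspidal divisors of degree zero are torsion. Hence the difference is zero.
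\end{proof}

A \emph{Heegner datum} $\delta=(a,\varphi)$ consists of a negative $a\in\Q\cap\Xi$ and a test function of type $(N,\psi)$ with $\varphi^-=\alpha(-1)\varphi$. For positive $n\in\Xi$, the prime $p$ splits as $\mathfrak p\bar{\mathfrak p}$ in $\Q(\sqrt{an})$. At the CM points occurring in $P_{an,b}$, the subgroup of order $p^s$ is the $\mathfrak p^s$-torsion for one square root $b$ of $an$, and the $\bar{\mathfrak p}^s$-torsion for the other. Let $b_n$ be the root for which these points lie over $X^\mu$. We define
\[\Theta_\delta(\lambda)=\sum_{n\in\Xi}2\alpha(b_n)\Big(\sum_Q\varphi(Q)1_{s,b_n}(Q)F_\lambda(z_Q)\Big)q^n,\qquad\lambda\in R^\vee,\]
where $Q$ runs over the positive definite $\Gamma_s$-classes of discriminant $an$.

This is independent of $s$, and $\|\Theta_\delta(\lambda)\|\leq\max|\varphi|\cdot\|\lambda\|$. By the theory of complex multiplication, the divisor in the inner sum is defined over $\Q(\sqrt a,\sqrt n)$. So the coefficients lie in $E$ once $E$ contains the values of $\varphi$ and the unramified quadratic extension of $\Q_p$.

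\begin{prop}\label{heegner}
Each $\Theta_\delta$ is an $R$-linear map $R^\vee\to\cW$. For $y\in Y$, the space $\cC[y]$ is spanned by the forms $\Theta_\delta(y)$.
\end{prop}
\begin{proof}
For $y\in Y$, Lemmas \ref{local} and \ref{log} give $\Theta_\delta(y)=\Theta^\alpha(\varphi,f_y)$, which lies in $\cC[y]$ by (\ref{inC}). By Corollary \ref{Ydense}, combinations of points of $Y$ are dense in $R^\vee$. This proves the first statement.

Let $g\in\cC[y]$ be non-zero and contained in an irreducible $\sigma$. Choose $n$ with $c_n(g)\neq0$. By (W3) we have $L(\frac12,\pi_y\otimes\chi_n)\neq0$. By \cite[Theorem B]{FH} there is an imaginary quadratic field $K$ of discriminant $d$, in which all primes dividing $Npn$ split, such that $L(s,\pi_y\otimes\chi_{nd})$ has a simple zero at $\frac12$.

Put $a=nd\in\Xi$ and $\Pi=\pi_y\otimes\chi_a$. Then $\varepsilon(\Pi)=-1$, and $\sigma_\ell=\vartheta_a(\Pi_\ell)$ for all $\ell$ by (W2). Indeed, $a/n$ is a local square if $\ell\mid Np$, and $\Wd(\pi_{y,\ell})$ has one element otherwise.

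We claim that $\ell_{an}\neq0$. The character $\chi_d\circ\det$ is trivial on $T(\A_f)$, so we may replace $\Pi$ by $\pi_y\otimes\chi_n$. Let $A$ be the $\Q$-simple abelian variety of the corresponding newform. On a translate of this newform, $\ell_{an}$ is a non-zero multiple of the logarithm of the usual Heegner point $P\in A(K)$. By the Gross--Zagier formula \cite{GZ}, $P$ has infinite order. The root number of the newform is $1$, so $P+\bar P$ is torsion.

Thus $P-\bar P$ is a rational point of infinite order on the twist of $A$ by $K$. This twist is $\Q$-simple, so the multiples of the point are Zariski dense. By the $p$-adic analytic subgroup theorem \cite{FP}, the logarithm of an algebraic point with dense multiples lies in no hyperplane defined over $\overline\Q$. (This application is the subject of \cite{BSW}.) This proves the claim, and Lemma \ref{onto} gives $g=\Theta_\delta(y)$ for some $\delta$.
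\end{proof}

\begin{prop}\label{finite}
The $\O$-dual $M_\cW$ of the unit ball of $\cW$ embeds in a finite free $R$-module.
\end{prop}
\begin{proof}
The $n$-th coefficient of $\Theta_\delta$ is a bounded functional on $R^\vee$, hence an element $B_{n,\delta}\in R\otimes_\O\Qb$. For $y\in Y$, the infinite matrix $(y(B_{n,\delta}))$ has rank $\dim\cC[y]$ by Proposition \ref{heegner}. By Lemma \ref{mult} this rank is at most a constant $m_0$.

The spectrum of $R\otimes_\O\Qb$ is a noetherian space, since it has finite dimension and any subset defined by finitely many equations has finitely many components. So for each $j\leq m_0$, the common zero locus of all $j\times j$ minors of $(B_{n,\delta})$ is defined by finitely many of them. Let $\delta_1,\dots,\delta_e$ be all the data occurring in these minors.

The corresponding $e$ columns then have the same rank as the whole matrix at every $y\in Y$. Hence the forms $\Theta_{\delta_i}(y)$ span $\cC[y]$ for all $y\in Y$ at once, and $\sum\Theta_{\delta_i}:(R^\vee)^e\to\cW$ has dense image. After scaling, the dual map is an injection $M_\cW\to R^e$. We may have enlarged $E$, but the statement descends to the original field.
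\end{proof}

\begin{thm}\label{density}
We have $\cW=\cS$.
\end{thm}
\begin{proof}
Let $h$ run over the classical eigenforms of level $N$, character $\psi$ and weight $k+\frac12$ with $k$ admissible. By the Katz expansion, the forms $g=h^\Xi\otimes\nu_k^{-1}$ span a dense subspace of $\cS$. It suffices to show that each such $g$ lies in $\cW$, after enlarging $E$. We may assume that $g\neq0$ and that $h$ lies in an irreducible $\sigma$. Let $x$ be the corresponding admissible point.

The functionals $c_n$ span a dense submodule of $M_\cW$. By Proposition \ref{finite} every $R$-submodule is closed, so the $c_n$ generate $M_\cW$. We claim that
\begin{equation}\label{relation}
\sum_ir_ic_{n_i}=0\text{ in }M_\cW\quad\Longrightarrow\quad\sum_ix(r_i)c_{n_i}(g)=0
\end{equation}
for any finite set of $n_i\in\Xi$. Granting this, $rc_n\mapsto x(r)c_n(g)$ is a well-defined $R$-linear map $M_\cW\to E$. It is continuous, so it is an element of $\cW$, and it has the same $q$-expansion as $g$.

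By \cite{Vigneras}, a non-zero form of weight at least $\frac52$ is not supported on finitely many rational square classes. So there are $a,n\in\Xi$ with $c_a(h)c_n(h)\neq0$ such that neither $an$ nor any $an_i$ is a square. By (W2), (W3) and Theorem \ref{modular}, $\sigma$ is the image of the lifting attached to $a$. As $c_n(h)\neq0$, we have $\ell_{an}\neq0$. Lemma \ref{onto} gives $h^\Xi=\Theta^1(\varphi,f_x)$ with $\varphi$ of type $(N,\psi)$.

By (\ref{inC}), the relation on the left of (\ref{relation}) applies to all the lifts $\Theta^\alpha(\varphi,f)$ of forms of weight $2$. This is the hypothesis of Proposition \ref{congruence} with $d_i=an_i$. Its conclusion is the right side of (\ref{relation}), multiplied by $\nu_k(a)^{-1}$.
\end{proof}

Theorem \ref{A} follows from Proposition \ref{finite} and Theorem \ref{density}, applied to both square classes. The characters $\nu_k$ are trivial modulo $p$. So the $\Xi$-part of an eigenspace in Corollary \ref{modp} embeds in $\Hom_R(M,\overline{\mathbb F}_p)$ for some homomorphism $R\to\overline{\mathbb F}_p$, and the corollary follows as well. We can also describe the generic eigenspaces.

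\begin{prop}\label{generic}
There are a non-zero-divisor $b\in R$ and an injection $(u_1,\dots,u_e):M\to R^e$ with the following properties.

\textup{(1)} If $x(b)\neq0$, then $\rho_x|_{\Gal_{\Q_p}}$ is irreducible. If moreover $x$ is classical, then $\dim\cS[x]=m(x)$.

\textup{(2)} For every admissible point $x$ of weight $2k$, the forms $(x\circ u_i)\otimes\nu_k$ are classical of weight $k+\frac12$ and level $Np^2$.
\end{prop}
\begin{proof}
Start with the injection dual to the maps $\Theta_{\delta_i}$. Choose $b$ so that on $U=\Spec R[1/pb]$ the components are disjoint, $R^e/M$ is locally free, and the generic conditions of Lemmas \ref{dense} and \ref{mult} hold. For $x\in U$, the space $\cS[x]$ is spanned by the $x\circ u_i$, and its dimension is constant on each component of $U$.

Each component of $U$ contains a point $y\in Y$. There $\cS[y]=\cC[y]$, so the dimension is at most $m$. At an admissible point $x\in U$, Lemma \ref{mult} provides $m$ independent elements $h^\Xi\otimes\nu_k^{-1}$ of $\cS[x]$. Thus the dimension equals $m$, and these elements span $\cS[x]$. This proves (1), and it proves (2) for $x\in U$. Finally we replace $u_i$ by $bu_i$, so that $x\circ u_i=0$ for $x\notin U$.
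\end{proof}

\section{Applications to overconvergent forms}
We begin with two lemmas on analytic functions.

\begin{lem}\label{interp}
Let $F$ be analytic and bounded by $1$ on the closed unit disc, with values in a Banach space. Let $0<|t|\leq r<1$ and $|z_0|\leq r$. For every $n\geq1$,
\[\sup_{|z|\leq r}\|F(z)\|\leq\max\Big(r^n,\ (p/|t|)^n\max_{0\leq j<n}\|F(z_0+tj)\|\Big).\]
\end{lem}
\begin{proof}
Divide $F$ by $\prod_{j<n}(z-z_0-tj)$. The quotient is bounded by $1$. The remainder is $\sum_{j<n}\Delta_j\binom{(z-z_0)/t}{j}$, where the $\Delta_j$ are the finite differences of the values $F(z_0+tj)$. Each binomial coefficient is bounded by $(p/|t|)^n$.
\end{proof}

We say that a collection of functions $(F_{ij})$ \emph{decays} on a set if there are $C,\epsilon>0$ such that $|F_{ij}|\leq Cp^{-\epsilon j}$ on that set for all $i,j$. The next statement is a variant of Hartogs' lemma.

\begin{lem}\label{hartogs}
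Let $(F_{ij})$ be a uniformly bounded collection of analytic functions on a reduced affinoid $Z$.

\textup{(1)} Suppose that $Z$ is the closed unit polydisc of dimension $d$, and that the collection decays at each point of a non-empty open subset of $(p\Z_p)^d$. Then it decays on every polydisc of radius $r<1$ about the origin.

\textup{(2)} Suppose that it decays at each point outside the zero locus of a non-zero-divisor $b$. Then every point of $Z$ has an affinoid neighbourhood on which it decays.
\end{lem}
\begin{proof}
(1) The set of points of $(p\Z_p)^d$ where $|F_{ij}|\leq np^{-j/n}$ for all $i,j$ is closed. By Baire's theorem the collection decays on some ball $z_0+p^c\Z_p^d$. We may assume $r\geq1/p$. Apply Lemma \ref{interp} to each variable in turn, taking the number of interpolation points to be a sufficiently small multiple of $j$.

(2) It suffices to treat each irreducible component through the given point. By Noether normalization, after enlarging $E$, such a component has a finite surjective map to a unit polydisc which sends the point to the origin. Consider the characteristic polynomials of the $F_{ij}$ for this map. Their non-leading coefficients are uniformly bounded analytic functions on the polydisc. They decay at each point where the norm of $b$ is non-zero, and these points include a non-empty open subset of $(p\Z_p)^d$. By (1) they decay on the polydisc of radius $1/p$. Hence the roots $F_{ij}$ decay on its preimage.
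\end{proof}

For admissible $\kappa$ and a positive integer $D\in\Xi$, we have maps in both directions:
\[\Sh_D:\tS_\kappa\to S_{\kappa^2},\qquad L_i:S_{\kappa^2}\to\tS_\kappa,\quad L_i(f)=(\lambda_f\circ u_i)\otimes\nu_\kappa.\]
The first one lands in $S_{\kappa^2}$ because $\Sh_D(g)=\nu_\kappa(D)f_{\lambda,\kappa}$, where $\lambda(r)=c_D\big(r(g^\Xi\otimes\nu_\kappa^{-1})\big)$.

Each of these maps is composed of twists and of a bounded map independent of $\kappa$. Therefore it is defined on families, is bounded there, and commutes with specialization. Each also sends classical forms of admissible weight and level prime to $p$ to classical forms of level $\Gamma_0(p^2)$ at $p$. For $\Sh_D$ this follows from (W3), and for $L_i$ it is Proposition \ref{generic}.

\begin{prop}\label{transfer}
The maps $\Sh_D$ and $L_i$ send overconvergent forms to overconvergent forms.
\end{prop}
\begin{proof}
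Let $L$ be one of these maps. Let $H_1,H_2\in\{H,H^2\}$ be the forms used in the Katz expansions of its source and its target.

Suppose first that $\kappa=\kappa_{s_0}$ with $s_0\in\Z_p$. An overconvergent form in the source can be written as $f=\sum_ib_iH_1^{s_0-i}$, with $b_i$ classical of level prime to $p$ and $\|b_i\|\leq Cp^{-\epsilon i}$. On the disc $|s|\leq p^{1/2}$ consider the analytic functions
\[F_{ij}(s)=\beta_j\big(L(b_iH_1^{s-i})/H_2^s\big).\]
They are bounded by $C\|b_i\|$. For an integer $m\geq i$ the form $L(b_iH_1^{m-i})$ is classical, so Lemma \ref{growth} gives $\|F_{ij}(m)\|\leq C^{m+1}p^{-vj}\|b_i\|$. We rescale the disc and apply Lemma \ref{interp} at the points $i,\dots,i+n-1$. For a constant $c>0$ this gives
\[\|F_{ij}(s_0)\|\leq C\|b_i\|\max\big(p^{-n/2},\,p^{c(i+n)-vj}\big).\]
Put $\gamma=v/4c$ and $n=\lceil\gamma j\rceil$. For $i\leq\gamma j$ this bound is exponentially small in $j$. For $i>\gamma j$ the trivial bound $C\|b_i\|$ is exponentially small in $j$. Hence $\beta_j(L(f)/H_2^{s_0})=\sum_iF_{ij}(s_0)$ decays exponentially, and $L(f)$ is overconvergent.

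Now let $\kappa$ be arbitrary. The admissible weights form an open unit disc with coordinate $\kappa(1+p)(1+p)^{-k_0}-1$, in which the weights $\kappa_s$ with $s\in\Z_p$ form the subset $p\Z_p$. Choose a closed subdisc about the origin whose radius is strictly larger than both $1/p$ and the absolute value of the coordinate of $\kappa$. Using the Eisenstein family, place $f$ in a family of overconvergent forms over this subdisc.

Apply $L$, and divide by the Eisenstein family or its square according to the target. The Katz coefficients of the result are uniformly bounded analytic functions. They decay at each point of $p\Z_p$ by the first case. By Lemma \ref{hartogs}(1), whose proof is unaffected by rescaling the disc, they decay at $\kappa$.
\end{proof}

This proves Theorem \ref{C}(1). We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{B}]
Choose $k_0$ so that $\kappa$ is admissible. Suppose that $g$ is overconvergent, and choose $D$ with $c_D(g)\neq0$. Then $\Sh_D(g)=c_D(g)f_{x,\kappa}$ is overconvergent by Proposition \ref{transfer}, and Theorem \ref{pan} gives the Hodge--Tate--Sen weights.

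For the converse we may assume that $g=g^\Xi$. Let $X$ be the Zariski open subset of the rigid generic fibre of $R$ on which the global representation is absolutely irreducible. It is reduced, and its affinoid algebras are flat over $R$. Locally on $X$, after a finite extension of $E$, the pseudorepresentation comes from a family of representations. By \cite{Sen}, the Sen polynomials are therefore of the form $T^2-T+\Delta$ for an analytic function $\Delta$ on $X$.

The irreducible components of the generic fibre correspond to those of $\Spec R$ \cite[Theorem 2.3.1]{Conrad}. So each component of $X$ contains a classical point, where $1-4\Delta=(2k-1)^2\neq0$. Thus $1-4\Delta$ is not a zero-divisor. Let $Z$ be the space of pairs $(x',\kappa')$, with $x'\in X$ and $\kappa'$ admissible, defined by
\[w(\kappa')^2-w(\kappa')+\Delta(x')=0.\]
The map $w$ from weight space to the affine line is \'etale. Hence $Z$ is \'etale over a generically \'etale flat double cover of $X$. It follows that $Z$ is reduced and flat over $X$, so $b$ is a non-zero-divisor on $Z$. By assumption $z=(x,\kappa)$ is a point of $Z$.

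Over an affinoid neighbourhood of $z$, the maps $u_i$ give families of half-integral weight forms
\[G_i=\sum_{n\in\Xi}u_i(c_n)\,\nu_{\kappa'}(n)\,q^n.\]
The specialization of $G_i$ at $(x',\kappa')$ is $L_i(f_{x',\kappa'})$. If $x'(b)\neq0$, then $f_{x',\kappa'}$ is overconvergent by Proposition \ref{generic} and Theorem \ref{pan}. This specialization is then overconvergent by Proposition \ref{transfer}. We apply Lemma \ref{hartogs}(2) to the coordinates of the $\beta_j(G_i/\cE_{\kappa'})$. It gives an affinoid neighbourhood of $z$, with algebra $\mathcal A$, on which they decay. Since $\mathcal A$ is reduced, the supremum norm defines its Banach topology.

The eigenform $g\otimes\nu_\kappa^{-1}$ is a map $M\to E$ which is $R$-linear through $x$. Together with evaluation at $z$, it defines a continuous functional on $M\otimes_R\mathcal A$. By flatness this module embeds in $\mathcal A^e$, and like every submodule it is closed. By the Hahn--Banach theorem the functional extends to a continuous $E$-linear functional $(\mu_1,\dots,\mu_e)$ on $\mathcal A^e$. Thus
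\[\sum_i\mu_i\big(F\,u_i(c_n)\big)=F(z)\,\nu_\kappa(n)^{-1}c_n(g)\qquad(F\in\mathcal A,\ n\in\Xi).\]
Comparing $q$-expansions, we get $g/\cE_\kappa=\sum_i\mu_i(G_i/\cE_{\kappa'})$. Therefore
\[\beta_j(g/\cE_\kappa)=\sum_i\mu_i\big(\beta_j(G_i/\cE_{\kappa'})\big)\]
decays exponentially, and $g$ is overconvergent.
\end{proof}

It remains to produce eigenforms of half-integral weight with prescribed eigenvalues.

\begin{proof}[Proof of Theorem \ref{C}(2)]
Choose $N$ divisible by the tame level of $f$. The operations described after Theorem \ref{pan} turn $f$ into an overconvergent form $f_{x,\kappa}$, where $x$ is a point of $R$ with $x(t_\ell)=\ell\kappa(\ell)^{-1}a_\ell$. So $\rho_x$ has Hodge--Tate--Sen weights $w(\kappa)$ and $1-w(\kappa)$. Let $Z_0$ be a component of $\Spec R$ through $x$. By the proof of Lemma \ref{mult}, the classical points in a dense open subset of $Z_0$ have the same type at each $\ell\mid N$.

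For each such $\ell$, choose $\pi_\ell$ of this type and $\sigma_\ell\in\Wd(\pi_\ell)$. There is a non-zero vector in $\sigma_\ell$ which is fixed by the upper unipotent matrices over $\Z_\ell$ and is an eigenvector for the preimage of the diagonal torus over $\Z_\ell$. It is fixed by all sufficiently small lower unipotent matrices. By the Iwahori factorization, these vectors have type $(N_1,\psi)$ for some multiple $N_1$ of $N$ with the same prime factors and some character $\psi$.

Choose $\kappa'\in\{\kappa,\kappa\omega\}$ with $\kappa'(-1)=\psi(-1)$, and choose $k_0$ so that $\kappa'$ is admissible. Form the module $M$ for $(N_1,\psi)$, and regard $Z_0$ as a closed subset of the spectrum of the Hecke algebra of level $N_1^2$. By Lemma \ref{dense} at level $N^2$, the admissible points of the generic type are dense in $Z_0$. They have $m>0$, so they lie in the support of $M$ by Lemma \ref{mult}(3).

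Since $M$ is finitely generated, its support is closed and its fibre at every point of the support is non-zero. Hence $\cS[x]\neq0$. Twisting a non-zero element of $\cS[x]$ by $\nu_{\kappa'}$ gives an eigenform $g\in\tS_{\kappa'}$. As $w(\kappa')=w(\kappa)$, it is overconvergent by Theorem \ref{B}.
\end{proof}

\end{document}
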